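# Integral comparisons of doubly positive functions: arbitrary groups and sharp regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaál and Révész proved that a finite measure on a locally compact abelian group is nonnegative on all nonnegative positive definite functions exactly when it is the sum of a nonnegative measure, a measure of positive type and an odd measure. We prove a version for all Radon measures on all locally compact groups, and show that the original statement holds precisely for amenable groups. We then determine when the summands can be taken to be functions. On every non-discrete locally compact abelian group, the decomposition holds within $L^p$ if and only if $p\in\{3,5,7,\dots\}\cup\{\infty\}$. A density that is in $L^3$ near the identity has absolutely continuous summands, and the exponent 3 cannot be lowered.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group with identity $e$ and left Haar measure $dx$. Functions and measures are real unless stated otherwise. Radon measures may be signed and have no growth restriction. We write $\rho(f)=\int f\,d\rho$ and identify a locally integrable function $h$ with $h\,dx$.

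Let $\mathcal D$ be the cone of real continuous positive definite functions, and put $\mathcal D_0=\mathcal D\cap C_0(G)$ and $\mathcal D_c=\mathcal D\cap C_c(G)$. By Schur's theorem, $\mathcal D$ is closed under products. Its nonnegative members are called *doubly positive*. The words *even* and *odd* refer to $x\mapsto x^{-1}$, and $\rho^{\rm ev}$ is the even part of $\rho$. Every member of $\mathcal D$ is even.

A Radon measure is of *positive type* if it is even and nonnegative on $\mathcal D_c$. For finite measures this agrees with the definition in [GR]; see §2. A Radon measure $\rho$ is *admissible* if $\rho(f)\ge0$ for every compactly supported doubly positive $f$. A *decomposition* of $\rho$ is an identity
$$\rho=\sigma+\tau+o,\qquad \sigma\ge0,\quad \tau\text{ of positive type},\quad o\text{ odd}.$$
Taking even parts gives $\tau\le\rho^{\rm ev}$. Conversely, every $\tau\le\rho^{\rm ev}$ of positive type gives the decomposition
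$$\rho=(\rho^{\rm ev}-\tau)+\tau+(\rho-\rho^{\rm ev}).\tag{1}$$

### Previous results

Halász asked when $\int f\,d\nu\le C\int f\,d\mu$ holds for all doubly positive $f$. With $\rho=C\mu-\nu$, the main theorem of Gaál and Révész [GR] is the following.

**Theorem GR.** *Let $G$ be abelian. A finite measure is nonnegative on all doubly positive functions if and only if it has a decomposition into finite measures.*

They also showed that the summands can be taken atomic when $\rho$ is atomic. For densities $C1_U-1_V-1_{-V}$ they showed that $\tau$ is a continuous function, and their argument applies to any bounded density.

The most general related duality theorems that I know concern the Delsarte and Turán problems. Berdysheva, Farkas, Gaál, Ramabulana and Révész treat abelian groups with translation bounded measures [B1], and compact Gelfand pairs [B2]. Broucke and Révész [BrR] treat the Turán problem on abelian groups. To my knowledge, neither the class of groups for which Theorem GR holds nor the regularity of the summands for unbounded densities has been determined.

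### New results

**Theorem A.** *Let $G$ be any locally compact group.*

1. *A Radon measure is admissible if and only if it has a decomposition.*
2. *If $\rho$ is finite and nonnegative on all doubly positive functions, it has a decomposition into finite measures with $\|\sigma\|\le\rho(G)$ and with $\tau$ nonnegative on $\mathcal D_0$.*
3. *The equivalence in Theorem GR holds on $G$ if and only if $G$ is amenable.*
4. *If $\tau$ is required to be nonnegative on $\mathcal D_0$, the equivalence holds if and only if $G$ has the Haagerup property.*
5. *If $\tau$ is required to be nonnegative on $\mathcal D$, the equivalence holds for groups with the Haagerup property, but fails on $GL_3(\mathbb Z)$.*

The next two theorems are new already on $\mathbb R$ and on the circle. Only the case $p=\infty$ of Theorem B follows from the argument of [GR].

**Theorem B.** *Let $G$ be abelian and non-discrete, and let $1\le p\le\infty$. Every admissible $h\in L^p$ has a decomposition with all summands in $L^p$ if and only if*
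$$p\in\{3,5,7,\dots\}\cup\{\infty\}.$$
*The same holds with $L^1\cap L^p$ in place of $L^p$. More precisely:*

1. *For these $p$, every decomposition of $h$ satisfies $\|\tau\|_p\le2^{1/p}\|h_+\|_p$.*
2. *For every other $p$, there is an even, compactly supported, admissible $h\in L^p$ with no decomposition in which $\tau\in L^p_{\rm loc}$.*

**Theorem C.**

1. *Let $G$ be any locally compact group. Suppose that $\rho$ is admissible and that $\rho\le h\,dx$ on a neighbourhood of $e$, for some $h\in L^3$. Then $\tau\in L^2_{\rm loc}(G)$ in every decomposition of $\rho$. In particular, if $\rho$ is absolutely continuous, it has a decomposition into absolutely continuous measures.*
2. *On every non-discrete locally compact abelian group there is an even, compactly supported, admissible $h\in\bigcap_{1\le p<3}L^p$ such that in every decomposition of $h$, both $\sigma$ and $\tau$ have a nonzero singular part.*

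Thus the unrestricted absolutely continuous analogue of the atomic theorem of [GR] is false. Theorem B also contrasts with Wiener's theorem on local and global integrability of positive definite functions, where the good finite exponents are the even integers [Sh, BoR].

**Sources of ideas.** Lemma 1 is a standard form of the Hahn–Banach theorem. Section 3 combines Wiener's $L^2$ argument with the nonnegativity of odd moments, a device familiar from spectral graph theory. Lemma 3 is a classical Riesz product. Lemma 4 is modelled on Denniston's maximal arcs [De]; for related graphs on $n$ vertices with second eigenvalue of order $n^{1/3}$, see [RST]. Lemma 5 uses the known spectrum of the Hermitian forms graphs [BCN, §9.5].

## 2. Proof of Theorem A

Write $\tilde u(x)=\overline{u(x^{-1})}$. In [GR], positive type means that $\tau(u*\tilde u)\ge0$ for all complex $u\in C_c(G)$. Our definition implies this, because the real part of $u*\tilde u$ is in $\mathcal D_c$ and its imaginary part is odd.

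Conversely, let a finite real $\tau$ satisfy their condition. Its odd part annihilates the functions $u*\tilde u$, whose span is dense in $C_0$ by polarization. So $\tau$ is even. By Godement's theorem [Di, 13.8.6], every $f\in\mathcal D_c$ equals $\xi*\tilde\xi$ for some $\xi\in L^2$. Hence $f$ is a uniform limit of functions $u*\tilde u$, and $\tau(f)\ge0$.

**Lemma 1.** *Let $E$ be a vector space of real functions. Let $\mathcal C\subset E$ be a convex cone containing $0$, such that every member of $E$ is bounded above by a member of $\mathcal C$. If a linear functional $\rho$ is nonnegative on the nonnegative members of $\mathcal C$, then there is a positive linear functional $\sigma$ on $E$ with $\sigma\le\rho$ on $\mathcal C$.*

*Proof.* Put $\omega(u)=\inf\{\rho(f):f\in\mathcal C,\ f\ge u\}$. If $f,f'\in\mathcal C$ satisfy $f\ge u$ and $f'\ge-u$, then $\rho(f)\ge-\rho(f')$. So $\omega$ is finite, and it is clearly sublinear. By Hahn–Banach there is a linear $\sigma\le\omega$. For $u\le0$ we have $\sigma(u)\le\omega(u)\le0$, and for $f\in\mathcal C$ we have $\sigma(f)\le\omega(f)\le\rho(f)$. ∎

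**Part 1.** A measure with a decomposition is clearly admissible. For the converse, take $E=C_c(G)$ and $\mathcal C=\mathcal D_c$. If $0\le v\in C_c$ is positive at $e$ and on a compact set $Q$, then $v*\tilde v$ is doubly positive and is positive on $Q$. So Lemma 1 applies. The functional $\sigma$ is a nonnegative Radon measure. Let $\tau$ and $o$ be the even and odd parts of $\rho-\sigma$.

**Part 2.** Apply Lemma 1 with $E=C_b(G)$ and $\mathcal C=\mathcal D$, which contains the positive constants. The norm of the resulting functional is its value at $1$, which is at most $\rho(G)$. Its restriction to $C_0(G)$ is a finite measure $\sigma\ge0$ with $\sigma\le\rho$ on $\mathcal D_0$. Define $\tau$ and $o$ as before.

**Parts 3 and 4.** Let $\mathcal C$ be $\mathcal D_c$ or $\mathcal D_0$, and consider the condition

$(*)$ there is a net $k_i\in\mathcal C$ with $k_i(e)=1$ and $k_i\to1$ uniformly on compact sets.

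For $\mathcal D_c$ this is equivalent to amenability, by the Hulanicki–Reiter theorem [BHV, Appendix G]. For $\mathcal D_0$ it is the definition of the Haagerup property.

Suppose that $(*)$ holds and that $\tau$ is finite and nonnegative on $\mathcal C$. Since $|k_i|\le1$, we get $\tau(f)=\lim\tau(fk_i)\ge0$ for every $f\in\mathcal D$. Together with Part 2, this proves the equivalence. It also proves the first assertion of Part 5.

Suppose that $(*)$ fails. Raikov's theorem [BHV, Appendix C] says that on continuous positive definite functions with value $1$ at $e$, the weak\* topology of $L^\infty$ is the topology of uniform convergence on compact sets. So $1$ is not in the weak\* closure of the convex set $\{k\in\mathcal C:k(e)=1\}$. Hence there are $u\in L^1$ and $c\in\mathbb R$ with $\int uk\le c<\int u$ for all such $k$. The finite even measure $\tau=c\delta_e-(u\,dx)^{\rm ev}$ is nonnegative on $\mathcal C$, but $\tau(1)<0$. So the equivalence fails for $\rho=\tau$.

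**Part 5.** Write $GL_3(\mathbb Z)=\Lambda\times\{e,z\}$, where $\Lambda=SL_3(\mathbb Z)$ and $z=-I$. Let $\mu$ be the uniform probability measure on a finite symmetric generating set of $\Lambda$ containing $e$. Let $\lambda$ be the regular representation of $\Lambda$. We use two standard facts [BHV].

- As $\Lambda$ is not amenable, $r=\|\lambda(\mu)\|$ lies in $(0,1)$, by Kesten's theorem.
- As $\Lambda$ has property (T), there is $c<1$ such that, in every unitary representation $\pi$, we have $\pi(\mu)\le c$ on the orthogonal complement of the invariant vectors.

Put $p_\pm=(\delta_e\pm\delta_z)/2$ and define the finitely supported measure
$$\rho=\frac{1-c}{(1-r)^2}\,(r\delta_e-\mu)^{*2}*p_+\;+\;(c\delta_e-\mu)*p_-.$$
Let $f=\langle\pi(\cdot)\xi,\xi\rangle$ be doubly positive. The powers $\pi(\mu)^n$ converge to the projection $P$ onto the $\Lambda$-invariant vectors. The operator $\pi(\rho)$ commutes with $P$. It equals $(1-c)\pi(z)$ on the range of $P$ and is nonnegative on the kernel. Therefore
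$$\rho(f)\ge(1-c)\langle P\pi(z)\xi,\xi\rangle=(1-c)\lim_n\sum_x\mu^{*n}(x)f(xz)\ge0.$$

Suppose that $\rho=\sigma+\tau+o$ is a decomposition into finite measures with $\tau$ nonnegative on $\mathcal D$. Choose unit vectors $\xi_n\ge0$ in $\ell^2(\Lambda)$ with $\langle\lambda(\mu)\xi_n,\xi_n\rangle\to r$. Then $\|\lambda(\mu)\xi_n-r\xi_n\|\to0$. Extend $\lambda$ by $\lambda(z)=1$ and put $f_n=\langle\lambda(\cdot)\xi_n,\xi_n\rangle$. These functions are doubly positive, so $0\le\sigma(f_n)\le\rho(f_n)\to0$.

For each $x\in\Lambda$ there is $m$ with $\mu^{*m}(x)>0$, and
$$\mu^{*m}(x)\le\langle\lambda(x)\xi_n,\lambda(\mu)^m\xi_n\rangle=r^mf_n(x)+o(1).$$
Since $f_n(xz)=f_n(x)$, we get $\liminf f_n>0$ everywhere. This forces $\sigma=0$. As $\det\in\mathcal D$, it follows that $\rho(\det)\ge0$. But $\rho(\det)=c-1<0$. ∎

## 3. Regularity for odd exponents

**Proposition 2.** *Let $p\in\{3,5,\dots\}\cup\{\infty\}$, and let $\tau$ be of positive type on a locally compact group $G$. Suppose that $\tau\le h\,dx$ on an open neighbourhood $W$ of $e$, where $0\le h\in L^p_{\rm loc}(W)$.*

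*(a) Then $\tau\in L^2_{\rm loc}(G)$.*

*(b) If $W=G$, then $\tau\in L^p_{\rm loc}(G)$.*

*(c) If $W=G$ is abelian and $h\in L^p$, then $\|\tau\|_p\le2^{1/p}\|h\|_p$.*

*Proof.* We first regularize $\tau$. The form $B(u,v)=\tau(u*\tilde v)$ on $C_c(G)$ is symmetric and positive semidefinite. It is invariant under the right regular representation $R_xu(y)=\Delta(x)^{1/2}u(yx)$, where $\Delta$ is the modular function. Hence
$$\phi_u(x)=B(u,R_xu)=\Delta(x)^{1/2}\iint u(y)\,u(z^{-1}yx)\,dy\,d\tau(z)$$
belongs to $\mathcal D$. Let $u$ run through a net of nonnegative even functions of integral $1$ whose supports shrink to $e$. For $f\in C_c(G)$,
$$\int f\Delta^{-1/2}\phi_u\,dx=\iiint f(y^{-1}zx)\,u(y)u(x)\,dx\,dy\,d\tau(z)\longrightarrow\tau(f).$$
By duality, it is enough to prove the corresponding norm bounds for $\phi_u$, uniformly for small $\operatorname{supp}u$.

If $Q\subset W$ is compact and $\operatorname{supp}u$ is small, then
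$$\phi_u(x)\le\Delta(x)^{1/2}\iint u(y)u(z)\,h(yxz)\,dy\,dz\qquad(x\in Q).$$
By Minkowski's inequality, $(\phi_u)_+$ is uniformly bounded in $L^p(Q)$. In case (c) we have $\|(\phi_u)_+\|_p\le\|h\|_p$. For $p=\infty$, all three assertions now follow from $|\phi_u|\le\phi_u(e)$.

Let $p$ be finite. For $0\le v\in C_c(G)$ put $\kappa_v(x)=\int v(s)v(sx)\,ds$. For $F\in\mathcal D$,
$$\int F\kappa_v\,dx=\iint F(s^{-1}t)\,v(s)v(t)\,ds\,dt\ge0.$$
We have $\phi_u^p\in\mathcal D$. Since $p$ is odd, we also have $|\phi_u|^p=2(\phi_u)_+^p-\phi_u^p$. Therefore
$$\int|\phi_u|^p\kappa_v\le2\int(\phi_u)_+^p\kappa_v.\tag{2}$$

For (b), choose $v$ so that $\kappa_v>0$ on a given compact set. For (c), amenability provides functions $v\ge0$ with $\|v\|_2=1$ such that $\kappa_v\le1$ and $\kappa_v\to1$ locally uniformly. Pass to the limit in (2).

For (a), fix $v$ with $v(e)>0$ and $\operatorname{supp}\kappa_v\subset W$. By (2) and Hölder's inequality, $\int\phi_u^2\kappa_v$ is uniformly bounded. Write $\phi_u^2=\langle\pi(\cdot)\xi,\xi\rangle$ with $\pi$ unitary. For any $x\in G$,
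$$\int\phi_u(y)^2\Big(\int v(s)v(x^{-1}sy)\,ds\Big)dy=\langle\pi(x)\pi(v)\xi,\pi(v)\xi\rangle\le\|\pi(v)\xi\|^2=\int\phi_u^2\kappa_v.$$
The inner integral is nonnegative, continuous in $y$, and positive at $y=x$. So the $\phi_u$ are uniformly bounded in $L^2$ on a neighbourhood of $x$. ∎

Theorem C(1) follows from (a), Theorem A(1) and (1), because $\rho^{\rm ev}$ is also bounded above by an $L^3$ function near $e$. Theorem B(1) follows from (c), because $\|(h^{\rm ev})_+\|_p\le\|h_+\|_p$. Theorem A(1) and (1) then give a decomposition in $L^p$. In the same way, (b) gives decompositions in $L^p_{\rm loc}$ on every locally compact group.

If $G$ is abelian and $h\in L^1\cap L^p$ is admissible, then $\int fh=\lim\int fk_i^2h\ge0$ for every doubly positive $f$, with $k_i\in\mathcal D_c$ as in $(*)$. By Theorem A(2) we can take $\tau$ finite, so (1) is a decomposition in $L^1\cap L^p$.

It remains to prove Theorems B(2) and C(2).

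## 4. Three constructions over finite fields

On any abelian group, write $u\prec a$ if $a+u$ and $a-u$ both lie in $\mathcal D$. This relation is preserved by sums. It is also preserved by products:
$$u\prec a,\quad v\prec b\quad\Longrightarrow\quad uv\prec ab,\tag{3}$$
because $2(ab\pm uv)=(a+u)(b\pm v)+(a-u)(b\mp v)$.

In this section $q$ is a prime power and $\chi$ is a nontrivial additive character of $\mathbb F_q$. The average $\mathbb E$ and all norms refer to uniform probability measure. For $y\in\mathbb F_{q^2}$ put $\bar y=y^q$ and $N(y)=y\bar y$. The norm $N$ takes the value $0$ once and every other value in $\mathbb F_q$ exactly $q+1$ times.

**Lemma 3.** *For $0<\varepsilon<1$ there is $M\ge1$ such that, for all large $q$, there are functions $w,D:\mathbb F_q\to[0,M]$ with*
$$w-1\prec D,\qquad \mathbb Ew=1,\qquad \mathbb ED=\varepsilon,\qquad \mathbb E\sqrt w\le\varepsilon.$$

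*Proof.* Fix $n$ with $(1-\varepsilon^2/64)^n\le\varepsilon$, and let $q>2\cdot5^n$. Choose $t_1,\dots,t_n\in\mathbb F_q$ successively so that $t_i$, and also $2t_i$ if $q$ is odd, lies outside
$$\Big\{\sum_{j<i}m_jt_j:\ m_j\in\mathbb Z,\ |m_j|\le2\Big\}.$$
Then a relation $\sum m_it_i=0$ with $|m_i|\le2$ forces every $m_it_i$ to vanish.

Put $c_i(x)=\operatorname{Re}\chi(t_ix)$. Expanding in characters gives $\mathbb E\prod P_i(c_i)=\prod\mathbb EP_i(c_i)$ for all polynomials $P_i$ of degree at most $2$. Also $\mathbb Ec_i=0$ and $\mathbb Ec_i^2\ge1/2$. Take
$$w=\prod_i(1+\varepsilon c_i),\qquad D=\varepsilon\prod_i(1+c_i),\qquad M=2^n.$$
The means are as claimed. Both $D\pm(w-1)$ are polynomials in the $c_i$ with nonnegative coefficients, so they are positive definite. Finally, $\sqrt{1+t}\le1+t/2-t^2/32$ on $[-1,1]$, which gives $\mathbb E\sqrt w\le(1-\varepsilon^2/64)^n$. ∎

The next lemma is where the exponent 3 appears.

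**Lemma 4.** *Let $1\le p<3$ and $0<\varepsilon<1$. For all large $q$ there are functions $g\ge0$ and $T$ on $\mathbb F_q^3$ with*
$$g-1\prec T,\qquad \|T_+\|_p\le2\varepsilon,\qquad \mathbb E\sqrt g\le2\varepsilon.$$

*Proof.* Identify $\mathbb F_q^3$ with $\mathbb F_{q^2}\times\mathbb F_q$. For a function $\Phi$ of mean zero on $\mathbb F_q$, define
$$L\Phi(y,z)=\frac1q\sum_{\xi\in\mathbb F_{q^2}}\Phi\big(\bar\xi y+\xi\bar y-zN(\xi)\big).$$
Each argument of $\Phi$ is additive in $(y,z)$, so $L$ preserves positive definiteness.

For $z\ne0$ the argument equals $N(y)/z-zN(\xi-y/z)$. As $\xi$ varies, it takes the value $N(y)/z$ once and every other value $q+1$ times. For $z=0$ and $y\ne0$ it takes all values equally often. Hence
$$L\Phi(y,z)=\begin{cases}-\Phi(N(y)/z),&z\ne0,\\ 0,&z=0,\ y\ne0,\\ q\,\Phi(0),&z=0,\ y=0.\end{cases}$$

Take $w,D,M$ from Lemma 3. Subtracting the mean preserves positive definiteness, so $w-1\prec D-\varepsilon$. Thus $L(w-1)\prec L(D-\varepsilon)$. Put $g(y,z)=w(N(y)/z)$ for $z\ne0$, and $g(y,0)=1$. Then
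$$g-1=-L(w-1)+q\,(w(0)-1)1_{\{0\}}\ \prec\ L(D-\varepsilon)+qM1_{\{0\}}=:T.$$
Since $0\le D\le M$, we have $T\le\varepsilon+2qM1_{\{0\}}$. Therefore
$$\|T_+\|_p\le\varepsilon+2Mq^{1-3/p},\qquad \mathbb E\sqrt g\le\frac1q+\Big(1+\frac1q\Big)\varepsilon.$$
As $M$ does not depend on $q$, both bounds are at most $2\varepsilon$ for large $q$. ∎

**Lemma 5.** *Suppose that $1<p<\infty$ is not an odd integer. There are an integer $d$ and, for each $q$, a real positive definite function $T=T_+-T_-$ on $\mathbb F_q^d$, such that $\|T_-\|_p=1$ and $\|T_+\|_p\to0$ as $q\to\infty$.*

*Proof.* Choose an integer $n$ with $\beta:=2n-p\in(1,3)$. The Hermitian $n\times n$ matrices over $\mathbb F_{q^2}$ form an additive group isomorphic to $\mathbb F_q^{n^2}$. On this group,
$$T_0(X)=\mathbb E_{\xi\in\mathbb F_{q^2}^n}\,\chi(\bar\xi^{\,t}X\xi)$$
is an average of characters, so it is positive definite. Hermitian forms are diagonalizable, and $\mathbb E_y\chi(aN(y))=-1/q$ for $a\in\mathbb F_q^\times$. Hence
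$$T_0(X)=(-q)^{-\operatorname{rank}X}.$$

A form of rank $j$ is determined by its radical and a nondegenerate form on the quotient. So there are $O_n(q^{2j(n-j)+j^2})$ matrices of rank $j$, and exactly $(q^{2n}-1)/(q+1)$ of rank one. Thus rank $j$ contributes $O_n(q^{j(\beta-j)})$ to $\sum_X|T_0(X)|^p$, while rank one contributes $(1+o(1))q^{\beta-1}$. For every integer $j\ge0$ other than $1$,
$$j(\beta-j)-(\beta-1)=(j-1)(\beta-j-1)<0.$$
So rank one dominates the sum, and $T_0$ is negative there. Take $T=T_0/\|(T_0)_-\|_p$. ∎

## 5. Transfer to non-discrete groups

From now on $G$ is abelian and non-discrete. By the structure theorem [Ru, 2.4.1], it has an open subgroup $\mathbb R^m\times K$ with $K$ compact. If $m=0$, then $K$ is infinite.

Positive definiteness is preserved by restriction to an open subgroup and by extension by zero from it. So admissible functions on the subgroup extend by zero to admissible functions, and measures of positive type restrict to measures of positive type. We may therefore assume that $G=\mathbb R^m\times K$.

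Fix the doubly positive function $k(x,y)=\prod_{i=1}^m(1-|x_i|)_+$, with $k=1$ if $m=0$. Let $\Omega=\operatorname{supp}k$, and normalize Haar measure by $\int k^2=1$. For the rest of the paper write
$$\langle u\rangle=\int uk^2\,dx,\qquad \|u\|_r=\|u\|_{L^r(\Omega)}$$
for functions on $G$. Then $|\Omega|\ge1$ and $|\langle u\rangle|\le\|u\|_1$. Also $\|u\|_r\le|\Omega|\,\|u\|_s$ for $1\le r\le s$.

Let $\mathcal B=\mathcal D-\mathcal D$. This is an algebra of bounded, even, continuous functions. We use three facts.

- For each $u\in\mathcal B$ there is a doubly positive $a$ with $u\prec a$. If $u=u_1-u_2$ with $u_i\in\mathcal D$, take $a$ to be $u_1+u_2$ plus a large constant.
- If $u\prec a$, then $\exp(-u)\prec\exp(a)$ by (3). So $\exp(-u)\in\mathcal B$ for $u\in\mathcal B$.
- Members of $\mathcal D_c$ have nonnegative integral. Hence $u\prec a$ implies $|\langle u\rangle|\le\langle a\rangle$. For the same reason, $kH$ is admissible whenever $H\in\mathcal B$ is bounded below by a member of $\mathcal D$.

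**Lemma 6.** *There are an infinite set $\mathcal Q$ of prime powers and constants $C_d\ge1$ with the following property. For $q\in\mathcal Q$ and $d\ge1$ there is a linear map $J$ from functions on $\mathbb F_q^d$ to $C_b(G)$ that preserves nonnegativity and positive definiteness, has $J1=1$, and satisfies*
$$\int_\Omega(JF)^r\le C_d\,\mathbb E(F^r),\qquad \langle JF\cdot JF'\rangle\ge C_d^{-1}\,\mathbb E(FF')\tag{4}$$
*for all $F,F'\ge0$ and $r>0$.*

*Proof.* Suppose first that $m=0$ and that $\widehat K$ has bounded exponent. By Prüfer's theorem, the infinite group $\widehat K$ is a direct sum of cyclic groups of bounded order. So for some prime $\ell$ it contains $(\mathbb Z/\ell)^n$ for every $n$. By duality, $G$ has a continuous homomorphism onto $\mathbb F_q^d$ for every power $q$ of $\ell$. Let $J$ be the pullback. Then (4) holds with $C_d=1$.

In all other cases let $\mathcal Q$ be the set of primes, and put $\mathbb T=\mathbb R/\mathbb Z$. Choose continuous homomorphisms $\gamma_n:G\to\mathbb T$ as follows. If $m\ge1$, let $\gamma_n(x,y)=nx_1$. If $m=0$, let $\gamma_n$ have order greater than $n^n$, possibly infinite. Put
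$$\pi_n=(\gamma_n,n\gamma_n,\dots,n^{d-1}\gamma_n):G\to\mathbb T^d.$$
For $0\ne v\in\mathbb Z^d$ we have $0<|\sum v_in^{i-1}|<n^n$ for large $n$. Consider the images under $\pi_n$ of the probability measures $k^2dx$ and $|\Omega|^{-1}1_\Omega\,dx$. Their nontrivial Fourier coefficients tend to zero, by the Riemann–Lebesgue lemma if $m\ge1$ and by orthogonality if $m=0$. So both converge weakly to Haar measure on $\mathbb T^d$.

For $a\in\mathbb F_q^d$ define the tent function
$$\varphi_a(t)=\prod_{i=1}^d\big(1-q\operatorname{dist}(t_i,a_i/q)\big)_+\qquad(t\in\mathbb T^d).$$
These functions sum to $1$, and $\widehat{\varphi_0}\ge0$. The Fourier coefficient of $\sum_aF(a)\varphi_a$ at $v$ is
$$\widehat{\varphi_0}(v)\sum_aF(a)\exp(-2\pi i\,v\cdot a/q),$$
which is nonnegative when $F$ is positive definite. So $JF=\sum_aF(a)\,\varphi_a\circ\pi_n$ has the required positivity properties, and $J1=1$.

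The support of $\varphi_a$ has measure $(2/q)^d$. The open set $\{\varphi_a>1/2\}$ contains an open cube of side $1/(dq)$. By weak convergence we can fix $n$ so large that, for all $a$, the sets $A_a=\{\varphi_a\circ\pi_n>0\}$ and $A_a'=\{\varphi_a\circ\pi_n>1/2\}$ satisfy
$$|A_a\cap\Omega|\le2|\Omega|(2/q)^d,\qquad \langle1_{A_a'}\rangle\ge\tfrac12(dq)^{-d}.$$
Now (4) follows from the pointwise inequalities
$$(JF)^r\le\sum_aF(a)^r1_{A_a},\qquad JF\cdot JF'\ge\frac14\sum_aF(a)F'(a)1_{A_a'}.\qquad∎$$

**Corollary 7.** *For every $\varepsilon>0$, the algebra $\mathcal B$ contains the following functions.*

*(a) Functions $w,D\ge0$ with $w-1\prec D$, $\|D\|_1<\varepsilon$ and $\|\sqrt w\|_1<\varepsilon$.*

*(b) For given $1\le p<3$, functions $g,S\ge0$ and $T\le S$ with $g-1\prec T$, $\|S\|_p<\varepsilon$ and $\|\sqrt g\|_1<\varepsilon$.*

*(c) For given $1<p<\infty$ not an odd integer, functions $U,V,\psi\ge0$ with $U-V\in\mathcal D$, $\|U\|_p<\varepsilon$, $\|\psi\|_{p'}\le1$ and $\langle\psi V\rangle>1/\varepsilon$. Here $p'=p/(p-1)$.*

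*Proof.* A real even function on a finite group becomes positive definite after adding a large multiple of $1_{\{0\}}$. So $J$ maps even functions into $\mathcal B$.

For (a) and (b), apply $J$ to the functions of Lemmas 3 and 4, with a sufficiently small parameter and with $q\in\mathcal Q$ large. In (b), $S$ is the image of $T_+$.

For (c), take $T$ from Lemma 5 and put
$$U=tJ(T_+),\qquad V=tJ(T_-),\qquad \psi=C_d^{-1}J(T_-^{p-1}),\qquad t=2C_d^2/\varepsilon.$$
By (4), $\|\psi\|_{p'}\le1$ and $\langle\psi V\rangle\ge2/\varepsilon$, while $\|U\|_p\to0$ as $q\to\infty$ in $\mathcal Q$. ∎

## 6. The counterexamples

We must control every decomposition, and the next lemma does this. Roughly, it says that lowering a function $F$ by $V$ on a suitable sparse set constrains the minorants of positive type as much as lowering it everywhere.

**Lemma 8.** *Let $F,V,\psi\in\mathcal B$ with $V,\psi\ge0$. Let $1\le p<\infty$ and $\varepsilon>0$. There are $\eta\in\mathcal B$ and $\delta>0$, with $0\le\eta\le1$ and $\|\eta V\|_p<\varepsilon$, such that the following holds. If $\|H-(F-\eta V)\|_1\le\delta$ and $\tau\le kH\,dx$ is of positive type, then*
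$$\tau(k\psi)\le\langle\psi(F-V)\rangle+\varepsilon.$$

*Proof.* Choose doubly positive $b,c$ with $\psi\prec b$ and $\psi(F-V)\prec c$. Take $w,D$ from Corollary 7(a) with a small parameter $\varepsilon'$, and put $\eta=1-\exp(-w)$. Then
$$\eta^p\le\eta\le\sqrt w,\qquad w(1-\eta)\le\sqrt w.\tag{5}$$
So $\|\eta V\|_p<\varepsilon$ if $\varepsilon'$ is small.

Let $Y=\psi w+bD\ge0$. By (3), $\psi(w-1)\prec bD$, so $Y-\psi\in\mathcal D$. Consequently
$$\tau(k\psi)\le\tau(kY)\le\langle YH\rangle.$$
Next,
$$\langle Y(F-\eta V)\rangle-\langle\psi(F-V)\rangle=\langle\psi(F-V)(w-1)\rangle+\langle\psi Vw(1-\eta)\rangle+\langle bD(F-\eta V)\rangle.$$
By (3), the first term on the right is at most $\langle cD\rangle$. By (5), the second is at most $\langle\psi V\sqrt w\rangle$. The third is at most $\langle bDF\rangle$. So the right side is at most
$$\big(\|c\|_\infty+\|\psi V\|_\infty+\|bF\|_\infty\big)\varepsilon',$$
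which is less than $\varepsilon/2$ for small $\varepsilon'$. Finally, choose $\delta>0$ with $\delta\|Y\|_\infty<\varepsilon/2$. ∎

### The common induction

Both counterexamples use the same scheme. Start with a constant function $H_0$. At stage $j\ge1$ put
$$\varepsilon_j=2^{-j-2}|\Omega|^{-1}\min(1,\delta_1,\dots,\delta_{j-1}).$$
We will specify an exponent $p_j\in[1,\infty)$ and nonnegative $U_j,V_j,\psi_j\in\mathcal B$ with $\|U_j\|_{p_j}<\varepsilon_j$. Put $F_j=H_{j-1}+U_j$. Apply Lemma 8 to $F_j,V_j,\psi_j,p_j,\varepsilon_j$ to obtain $\eta_j$ and $\delta_j$, and set
$$H_j=F_j-\eta_jV_j.$$

Then $\|H_j-H_{j-1}\|_{p_j}\le2\varepsilon_j$. So $H_j$ and $F_j$ converge in $L^1(\Omega)$ to an even function $H$, and
$$\|H-H_j\|_1\le\sum_{i>j}2|\Omega|\varepsilon_i\le\delta_j.$$
They also converge in $L^p(\Omega)$ whenever $1\le p\le p_j$ for all large $j$.

Put $h=kH$, extended by zero outside $\Omega$. If every $H_j$ is bounded below by a member of $\mathcal D$, then every $kH_j$ is admissible, and so is the limit $h$. In every decomposition of $h$ we have $\tau\le h\,dx$, so Lemma 8 gives
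$$\tau(k\psi_j)\le\langle\psi_jF_j\rangle-\langle\psi_jV_j\rangle+\varepsilon_j\qquad\text{for all }j.\tag{6}$$

### Proof of Theorem B(2) for $p>1$

Let $H_0=0$ and $p_j=p$. Take $U_j,V_j,\psi_j$ from Corollary 7(c) with parameter $\varepsilon_j$. Then
$$H_j\ge\sum_{i\le j}(U_i-V_i)\in\mathcal D,$$
so $h$ is admissible. Also $h\in L^p$. By (6) and Hölder's inequality, every decomposition of $h$ satisfies
$$\tau(k\psi_j)\le\|F_j\|_p-1/\varepsilon_j+\varepsilon_j\longrightarrow-\infty.$$
The functions $k\psi_j$ are supported in $\Omega$ and have $L^{p'}$ norm at most $1$. Hence $\tau\notin L^p_{\rm loc}$. ∎

### Proof of Theorem C(2), and of Theorem B(2) for $p=1$

Let $H_0=1$ and $p_j=3-1/j$. We also construct nonnegative functions $s_j\in\mathcal B$, starting from $s_0=1$.

At stage $j$, choose a doubly positive $a_j$ with $s_{j-1}\prec a_j$. Take $g_j,S_j,T_j$ from Corollary 7(b) for the exponent $p_j$, and put
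$$U_j=a_jS_j,\qquad V_j=s_{j-1}g_j,\qquad \psi_j=1-\exp(-V_j).$$
Since $a_j$ and $s_{j-1}$ are bounded, we can choose the parameter in Corollary 7(b) so that
$$\|U_j\|_{p_j}<\varepsilon_j,\qquad \|\sqrt{V_j}\|_1<\varepsilon_j.$$
Once $\eta_j$ has been chosen, put $s_j=(1-\eta_j)V_j$. By (3),
$$V_j-s_{j-1}\prec a_jT_j,\qquad\text{and}\qquad a_jT_j\le U_j.\tag{7}$$
The resulting function $h$ lies in $L^p$ for every $1\le p<3$.

*The function $h$ is admissible.* By (7),
$$(H_j-s_j)-(H_{j-1}-s_{j-1})=U_j-(V_j-s_{j-1})\ \ge\ a_jT_j-(V_j-s_{j-1})\in\mathcal D.$$
Since $H_0=s_0$ and $s_j\ge0$, summing shows that $H_j$ is bounded below by a member of $\mathcal D$.

*The functions $V_j$ keep their mass.* By (7), $\langle V_j\rangle\ge\langle s_{j-1}\rangle-\langle U_j\rangle$. Therefore
$$\langle s_j\rangle\ge\langle s_{j-1}\rangle-\|U_j\|_1-\|\eta_jV_j\|_1\ge\langle s_{j-1}\rangle-2^{-j-1}.$$
As $\langle s_0\rangle=1$, we get $\langle V_j\rangle\ge\langle s_j\rangle\ge1/2$. Since $V_j(1-\psi_j)\le\sqrt{V_j}$, it follows that
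$$\langle\psi_jV_j\rangle\ge\tfrac12-\varepsilon_j.$$

*Every decomposition has a singular part.* We have $0\le\psi_j\le\min(1,\sqrt{V_j})$, so $\sum_j\|\psi_j\|_1<\infty$. Thus $\psi_j\to0$ almost everywhere on $\Omega$. Since $F_j\to H$ in $L^1(\Omega)$, it follows that $\langle\psi_jF_j\rangle\to0$. By (6), every decomposition of $h$ satisfies
$$\limsup_{j\to\infty}\tau(k\psi_j)\le-\tfrac12.$$
If $\tau$ were absolutely continuous, dominated convergence would give $\tau(k\psi_j)\to0$. So $\tau$ has a nonzero singular part. Since $\sigma^{\rm ev}=h\,dx-\tau$, so does $\sigma$. ∎

This completes the proofs of Theorems B and C.
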